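\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{observation}[lemma]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\iso}{\cong}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}
\newcommand{\dimv}{\operatorname{\underline{dim}}}

\title[Tree modules in HN strata]{Tree modules in Harder--Narasimhan strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ringel has conjectured that every positive root of a quiver is the dimension vector of an indecomposable tree module. By work of Ringel and Weist this holds for Schur roots, that is, whenever the general representation is indecomposable.

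We extend their result from the representation space to all of its Harder--Narasimhan strata: a stratum whose general member is indecomposable contains an indecomposable tree module. One may in addition prescribe filtrations of the coprime Harder--Narasimhan factors.

This proves the conjecture for a class of roots which need not be Schur roots. The conjecture in general is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Kac} Kac showed that the dimension vectors of the indecomposable representations of a quiver are the positive roots of the associated root system. His proof does not produce any such representation. An indecomposable representation of dimension $n$ needs at least $n-1$ non-zero matrix entries, and those which attain this bound are the indecomposable \emph{tree modules} (see Definition~\ref{def.tree}). Ringel has asked whether the bound is always attained.

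\begin{conjecture}[{Ringel \cite[Problem~9]{R_problems}}] \label{conjecture}
Every positive root of a quiver is the dimension vector of an indecomposable tree module.
\end{conjecture}

Ringel \cite{R_exc} proved that exceptional modules are tree modules. Weist \cite{W_tree} constructed indecomposable tree modules for the imaginary Schur roots and for the isotropic roots. Further roots are treated by Wiedemann \cite{Wiedemann}, and by the gluing constructions of Weist \cite{W_rec} and Kinser and Weist \cite{KW}.

For a root which is not a Schur root the general representation decomposes, so indecomposables have to be looked for in proper subvarieties of the representation space. Here we look in the Harder--Narasimhan strata. Our main result is the following.

\begin{theorem}[see Theorem~\ref{theorem.main}]
Let $Q$ be a quiver without oriented cycles, and fix a slope function. Every Harder--Narasimhan stratum whose general member is indecomposable contains an indecomposable tree module.

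The same holds for the subvarieties of a stratum obtained by requiring its coprime factors to have filtrations with given dimension vectors.
\end{theorem}

There is no condition on the number of factors, on their multiplicities, or on the morphisms between them. For the open stratum the theorem gives back the existence of tree modules for all Schur roots. Roots which are not Schur roots appear in Example~\ref{example.nonschur}.

The proof does not check indecomposability of a given tree directly. We use matrix reduction to construct a forest whose summands cannot be extended by each other inside the stratum, and then apply the following criterion.

\begin{theorem}[see Theorem~\ref{theorem.extension}]
Let $\mathscr{Z}$ be an irreducible family of representations whose general member is indecomposable. If a member of $\mathscr{Z}$ is a direct sum of two non-zero representations, then a non-split extension of one of them by the other is a member of $\mathscr{Z}$ as well.
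\end{theorem}

Finally we show that for the dimension vector of a semistable indecomposable the conjecture reduces to a root of smaller height, provided the slope is not constant on its support (see Theorem~\ref{theorem.reduction}).

These results fall short of Conjecture~\ref{conjecture}: we do not show that every root is reached by them. The obstacle is described in Remark~\ref{remark.limits}.

\section{Background and Notation}

We work over an algebraically closed field $k$ of any characteristic. Unless stated otherwise $Q$ is a finite quiver without oriented cycles. Representations are finite-dimensional. We write $|d|$ for the sum of the entries of a dimension vector $d$, and $\langle -,- \rangle$ for the Euler form.

For a vector space $V$ graded by the vertices of $Q$ we set
\[ E(V) = \bigoplus_{i \in Q_0} \End_k(V_i) \quad \text{and} \quad R(V) = \bigoplus_{a \in Q_1} \Hom_k(V_{s(a)}, V_{t(a)}). \]
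Then $R(V)$ is an $E(V)$-bimodule, and $G = E(V)^{\times}$ acts on it by conjugation. Its points are the representations on $V$. The endomorphisms of $x \in R(V)$ are the $g \in E(V)$ for which $[g,x] = gx - xg$ vanishes.

Let $e$ be an idempotent endomorphism of $x$. The extensions of $(1-e)V$ by $eV$ are given by the points $x + w$ with $w \in e R(V) (1-e)$. Such an extension splits if and only if $w \in [E(V), x]$.

A \emph{family} is a non-empty $G$-stable locally closed subset of $R(V)$. The indecomposable representations form a constructible set. We say that the general member of an irreducible family is indecomposable if they are dense in it, and hence contain a dense open subset of it.

\begin{definition} \label{def.tree}
Fix a homogeneous basis of $V$. The \emph{coefficient quiver} of $x \in R(V)$ has the basis vectors as vertices, and one arrow for each non-zero matrix entry of $x$. A representation is a \emph{tree module} (a \emph{forest}) if its coefficient quiver with respect to some basis is a tree (a disjoint union of trees).
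\end{definition}

The coefficient quiver of an indecomposable representation is connected, so an indecomposable forest is a tree module. After rescaling the basis all non-zero entries of a forest are equal to $1$. Thus the tree modules constructed below are defined over the prime field, and are absolutely indecomposable there.

\subsection{Stability} \label{subsect.stability}

A \emph{slope function} is a function $\mu(d) = \theta(d) / |d|$ on non-zero dimension vectors, where $\theta$ is a linear form with rational coefficients. A non-zero representation $X$ is \emph{semistable} (\emph{stable}) if $\mu(U) \leq \mu(X)$ (respectively $\mu(U) < \mu(X)$) for all proper non-zero subrepresentations $U$. Both conditions are open. We call $d$ \emph{coprime} if $\mu(c) \neq \mu(d)$ for all $0 < c < d$. In that case the two conditions agree.

The semistable representations of a given slope form, together with $0$, an abelian subcategory closed under extensions. Its simple objects are the stable representations of this slope. There are no non-zero morphisms from a semistable representation to one of smaller slope.

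Every representation has a unique filtration $0 = F^0 \subset F^1 \subset \cdots \subset F^s$ with semistable factors $F^j / F^{j-1}$ of strictly decreasing slopes, its \emph{Harder--Narasimhan (HN) filtration}. Moreover $F^j$ is the only subrepresentation of its dimension vector. The \emph{type} of a filtration is the sequence of the dimension vectors of its factors. We refer to \cite{Reineke_HN,Reineke_survey} for these facts.

\begin{theorem}[{Reineke \cite[Proposition~3.4]{Reineke_HN}}] \label{theorem.strata}
Let $d^1, \ldots, d^s$ be dimension vectors of semistable representations, with strictly decreasing slopes. The representations of HN type $(d^1, \ldots, d^s)$ form an irreducible family of codimension $- \sum_{i<j} \langle d^i, d^j \rangle$.
\end{theorem}

These families are the \emph{HN strata}.

\begin{theorem}[{King \cite{King}, see also \cite[Section~3]{Reineke_survey}}] \label{theorem.king}
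If $\dimv V$ is coprime, then the stable points of $R(V)$ form a principal $G/k^{\times}$-bundle over a projective variety.
\end{theorem}

We will also use the following two standard consequences.

\begin{observation} \label{obs.multiples}
If there is a semistable representation of dimension vector $m \gamma$ for some $m \geq 1$, then there is one of dimension vector $\gamma$.
\end{observation}

\begin{proof}
Let $(\gamma^1, \ldots, \gamma^s)$ be the type of the dense stratum for $\gamma$. By Theorem~\ref{theorem.strata} the stratum of type $(m\gamma^1, \ldots, m\gamma^s)$ is non-empty and of codimension $0$. So it meets the open set of semistable points, and $s = 1$.
\end{proof}

\begin{observation} \label{obs.perturb}
Given $\mu$ and $d$, there is a slope function $\mu'$ such that for all $0 < c, c' \leq d$
\begin{enumerate}
\item $\mu(c) < \mu(c')$ implies $\mu'(c) < \mu'(c')$, and
\item $\mu'(c) = \mu'(c')$ only if $c$ and $c'$ are proportional.
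\end{enumerate}
For dimension vectors at most $d$, $\mu$-stable implies $\mu'$-stable, and $\mu'$-semistable implies $\mu$-semistable. The HN filtration for $\mu$ arises from that for $\mu'$ by merging consecutive factors of the same $\mu$-slope.
\end{observation}

\begin{proof}
Condition (1) holds for all linear forms close to $\theta$, and (2) holds outside finitely many hyperplanes. The two implications follow from (1). So the HN factors for $\mu'$ are $\mu$-semistable, and by (1) their $\mu$-slopes decrease weakly. This gives the last claim.
\end{proof}

\section{Extensions inside a family}

Here we prove the criterion which will give indecomposability. The argument is the change of lattice familiar from Ribet's lemma \cite{Ribet} and from Langton's theorem \cite{Langton}.

\begin{theorem} \label{theorem.extension}
Let $\mathscr{Z}$ be an irreducible family whose general member is indecomposable. Assume that $X' \oplus X'' \in \mathscr{Z}$ with $X', X'' \neq 0$. Then there is a non-split short exact sequence with end terms $X'$ and $X''$, in one of the two orders, whose middle term lies in $\mathscr{Z}$.
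\end{theorem}

\begin{proof}
Let $\mathscr{U}$ be a dense open subset of $\mathscr{Z}$ consisting of indecomposables. Choose an irreducible curve in $\mathscr{Z}$ which passes through $X' \oplus X''$ and meets $\mathscr{U}$. Normalizing and completing, we obtain a $k[[t]]$-point
\[ x = \begin{pmatrix} x_{11} & x_{12} \\ x_{21} & x_{22} \end{pmatrix} \]
of $\mathscr{Z}$ with $x(0) = X' \oplus X''$ and with generic point in $\mathscr{U}$. Suppose that there is no sequence as in the theorem.

Assume $x_{12} \neq 0$, and write $x_{12} = t^n \xi + \cdots$ with $\xi \neq 0$ and $n \geq 1$. Conjugating $x$ by $\operatorname{diag}(t^{-n}, 1)$ gives a $k[[t]]$-point of the closure $\overline{\mathscr{Z}}$. Its value at $t = 0$ is the extension
\[ M = \begin{pmatrix} x_{11}(0) & \xi \\ 0 & x_{22}(0) \end{pmatrix}. \]
The orbit closure of $M$ contains $X' \oplus X''$, while $\overline{\mathscr{Z}} \setminus \mathscr{Z}$ is closed and $G$-stable. Hence $M \in \mathscr{Z}$. By our supposition the extension splits, say $\xi = x_{11}(0) h - h x_{22}(0)$. Conjugation by $\left( \begin{smallmatrix} 1 & t^n h \\ 0 & 1 \end{smallmatrix} \right)$ does not change $x(0)$, and replaces $x_{12}$ by
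\[ x_{12} + t^n (h x_{22} - x_{11} h) - t^{2n} h x_{21} h, \]
which is divisible by $t^{n+1}$. Repeating this, the base changes converge $t$-adically. So we may assume $x_{12} = 0$.

The same argument, with lower triangular base changes, removes $x_{21}$ and keeps $x_{12} = 0$. Thus the generic point of our curve lies in the $G$-saturation of the space of block diagonal representations. This saturation is constructible and has no closed point in common with $\mathscr{U}$. So it is disjoint from $\mathscr{U}$, a contradiction.
\end{proof}

\section{Gluing forests}

In this section we glue given HN factors to a forest which admits no extension as in Theorem~\ref{theorem.extension}. The tool is Belitski\u{\i}'s reduction algorithm \cite{Belitskii}, in the form given by Sergeichuk \cite{Sergeichuk}. The relation between the entries produced by this algorithm and indecomposability is studied there and in \cite{XZ}. We run the algorithm with maximal ranks and with all eigenvalues zero, and record which extensions remain.

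\subsection{The reduction}

\begin{definition} \label{def.reduced}
Let $V = V(1) \oplus \cdots \oplus V(r)$ be a decomposition into \emph{strips}, each of which is concentrated at one vertex and has an ordered basis. Let an equivalence relation on the strips be given, such that equivalent strips have the same dimension. We write $\Lambda_0$ for the algebra of block diagonal matrices having equal blocks on equivalent strips.

A subalgebra $\Lambda \subseteq E(V)$ is \emph{reduced} if $\Lambda = \Lambda_0 \oplus \mathfrak{n}$, where $\mathfrak{n}$ maps each $V(p)$ into $\bigoplus_{q<p} V(q)$.

A \emph{sheet} is the set of the $\ell$-th basis vectors of all strips in one equivalence class, for some fixed $\ell$. A point $x \in R(V)$ is \emph{adapted} to $\Lambda$ if it commutes with $\Lambda_0$, and its coefficient quiver is a forest whose connected components are the sheets.

We call $x$ a \emph{normal forest} if, for some choice of these data, $\End(x)$ is reduced and $x$ is adapted to it.
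\end{definition}

A \emph{block} of $R(V)$ is a summand $\Hom_k(V(p), V(q))$ belonging to one arrow of $Q$.

\begin{proposition} \label{prop.reduction}
Let $\Lambda$ be reduced and let $y$ be adapted to $\Lambda$. Let $W \subseteq R(V)$ be a sum of blocks such that
\begin{itemize}
\item $W$ is a $\Lambda$-subbimodule,
\item $[\Lambda, y] \subseteq W$, and
\item $y$ vanishes in the blocks of $W$.
\end{itemize}
Then there is a forest $x \in y + W$ such that
\[ e W (1-e) \subseteq [\Lambda, x] \]
for every idempotent $e \in \Lambda$ commuting with $x$.
\end{proposition}

\begin{proof}
We use induction on $\dim W$. For $W = 0$ take $x = y$.

Otherwise choose a block $B = \Hom_k(V(p), V(q))$ of $W$ with $q - p$ maximal. Let $W'$ be the sum of the other blocks of $W$, and $\pr \colon W \to B$ the projection. Multiplication by $\mathfrak{n}$ on either side lowers $q-p$, so $\mathfrak{n} W + W \mathfrak{n} \subseteq W'$. In particular $W'$ is a subbimodule.

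The map $\delta \colon \mathfrak{n} \to B$, $g \mapsto \pr [g,y]$, is a morphism of $\Lambda_0$-bimodules, and $B$ is a simple $\Lambda_0$-bimodule. So $\delta$ is surjective or zero. We will choose $b \in B$, and set
\[ y' = y + b, \qquad \Lambda' = \{ g \in \Lambda \mid [g, y'] \in W' \}. \]
Then $\Lambda'$ is a subalgebra. It is the kernel of the map
\[ \delta_b \colon \Lambda \to B, \qquad g_0 + g_1 \mapsto [g_0, b] + \delta(g_1) \qquad (g_0 \in \Lambda_0,\ g_1 \in \mathfrak{n}). \]

\emph{Case 1: $\delta$ is surjective.} Take $b = 0$. Then $\Lambda' = \Lambda_0 \oplus \ker \delta$ is reduced, $y'$ is adapted to it, and $\delta_b$ is surjective.

\emph{Case 2: $\delta = 0$, and $V(p)$ and $V(q)$ are not equivalent.} Let $m$ be the smaller of their dimensions. Take $b = (0 \; I_m)$ if $\dim V(p) \geq \dim V(q)$, and $b = \binom{I_m}{0}$ otherwise. Since $b$ has maximal rank, $\delta_b$ is surjective. An element of $\Lambda_0$ with blocks $g_p$ and $g_q$ on our two strips commutes with $b$ if and only if
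\[ g_p = \begin{pmatrix} * & * \\ 0 & g_q \end{pmatrix}, \quad \text{respectively} \quad g_q = \begin{pmatrix} g_p & * \\ 0 & * \end{pmatrix}. \]
Subdivide accordingly all strips in the class of the larger strip, and merge the two classes identified by $b$. For these data $\Lambda'$ is reduced. The entries of $b$ join $m$ disjoint pairs of sheets, each by one arrow. So $y'$ is adapted to $\Lambda'$.

\emph{Case 3: $\delta = 0$, and $V(p)$ and $V(q)$ are equivalent.} Let $m$ be their dimension, and let $b$ be the nilpotent upper triangular Jordan block $J$ of size $m$. An element of $\Lambda_0$ commutes with $b$ if and only if its block on this class lies in $k[J]$. Subdivide the strips of this class into strips of dimension one, and declare all of these equivalent. Then $\Lambda'$ is reduced. The $m-1$ entries of $b$ join the $m$ sheets of the class in a chain, so $y'$ is adapted to $\Lambda'$.

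In all cases the induction hypothesis applies to $(\Lambda', y', W')$, and gives a forest $x \in y' + W'$. Note that $\pr [g,x] = \delta_b(g)$ for all $g \in \Lambda$.

Let $e \in \Lambda$ be an idempotent commuting with $x$. Then $e \in \Lambda'$. Let $w \in e W (1-e)$. We claim that $\pr w$ lies in the image of $\delta_b$. This is clear in Cases~1 and~2. In Case~3 the diagonal blocks of $e$ on $V(p)$ and $V(q)$ are the same idempotent of $k[J]$, that is $0$ or $1$, and hence $\pr w = 0$.

So there is $g \in \Lambda$ with $w - [g,x] \in W'$. Multiplying by $e$ on the left and by $1-e$ on the right we get
\[ w - [e g (1-e), x] \in e W' (1-e) \subseteq [\Lambda', x]. \qedhere \]
\end{proof}

\subsection{Gluing along a Harder--Narasimhan filtration}

A representation $X$ is \emph{rigid} if $\Ext^1(X,X) = 0$.

\begin{theorem} \label{theorem.gluing}
Let $X^1, \ldots, X^s$ be semistable normal forests of strictly decreasing slopes, each of which is rigid or indecomposable. Let $\mathscr{Z}$ be an irreducible family contained in one HN stratum, and containing all representations with HN factors $X^1, \ldots, X^s$.

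If the general member of $\mathscr{Z}$ is indecomposable, then there is an indecomposable tree module with HN factors $X^1, \ldots, X^s$.
\end{theorem}

The point is that the $X^j$ need not be the factors of a general member of $\mathscr{Z}$.

\begin{proof}
Let $y = X^1 \oplus \cdots \oplus X^s \in R(V)$, and let $F^j \subseteq V$ be the sum of the first $j$ summands. Let $\Lambda$ consist of the elements of $E(V)$ which preserve the flag $F^{\bullet}$ and induce an endomorphism of every $X^j$. Let $W$ consist of the elements of $R(V)$ mapping each $F^j$ into $F^{j-1}$. Listing first the strips of $X^1$, then those of $X^2$, and so on, we are in the situation of Proposition~\ref{prop.reduction}. Let $x \in y + W$ be the resulting forest. Its HN filtration is $F^{\bullet}$, with factors $X^j$. Hence $x \in \mathscr{Z}$ and $\End(x) \subseteq \Lambda$.

Suppose that $x$ is decomposable. By Theorem~\ref{theorem.extension} there are an idempotent $e \in \End(x)$ and $w \in e R(V) (1-e)$ such that $x + w \in \mathscr{Z}$ and $w \notin [E(V), x]$. We will move $w$ into $W$.

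Let $M^{\bullet}$ be the HN filtration of $x + w$. It has the same type as $F^{\bullet}$. The space $(M^j \cap eV) \oplus (1-e) M^j$ is a subrepresentation of $x$ with the same dimension vector as $F^j$, so it equals $F^j$. Thus
\[ M^j \cap eV = e F^j \quad \text{and} \quad (1-e) M^j = (1-e) F^j. \]
Lifting a homogeneous basis of $(1-e)V$ compatible with the flag $(1-e)F^{\bullet}$, we find $h \in e E(V) (1-e)$ with $M^j = (1+h) F^j$ for all $j$. Since
\[ (1+h)^{-1} (x+w) (1+h) = x + w - [h,x], \]
we may replace $w$ by $w - [h,x]$, and assume that $w$ preserves $F^{\bullet}$.

Now $w$ induces an extension of $(1-e) X^j$ by $e X^j$ for each $j$. It splits: either $X^j$ is rigid, or one of the two end terms is zero. Choose $h' \in e E(V) (1-e)$ preserving $F^{\bullet}$ and inducing splittings of all these extensions. Then
\[ w - [h', x] \in e W (1-e) \subseteq [\Lambda, x]. \]
This contradicts $w \notin [E(V), x]$. So the forest $x$ is indecomposable.
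\end{proof}

\section{Semistable forests}

To apply Theorem~\ref{theorem.gluing} we need a supply of semistable normal forests. Setting parameters to zero, as in Proposition~\ref{prop.reduction}, may destroy stability. We therefore choose a most degenerate stable point instead, and use that the moduli space is projective.

\begin{proposition} \label{prop.stable}
Let $d$ be coprime. If some stable representation of dimension vector $d$ has a filtration of type $\mathbf{c}$, then some stable tree module has a filtration of type $\mathbf{c}$.
\end{proposition}

\begin{proof}
Refine the given filtration to a composition series, and choose a homogeneous basis $v_1, \ldots, v_{|d|}$ of $V$ whose initial segments span its terms. Let $W \subseteq R(V)$ and $\Lambda \subseteq E(V)$ consist of the elements preserving this flag, and put $H = \Lambda^{\times}$. The stable points of $W$ form a non-empty open set $\mathscr{U}$. It suffices to find a forest in $\mathscr{U}$.

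Number the matrix entries $v_p \to v_q$ of $W$ by $1, \ldots, N$, in such a way that $q - p$ decreases weakly. The entries with number greater than $n$ span a $\Lambda$-subbimodule $W_n$. For $x \in W$ let $x_{\leq n}$ be its class in $W / W_n$. Choose $x \in \mathscr{U}$ such that
\[ (\dim H x_{\leq 1}, \ldots, \dim H x_{\leq N}) \]
is lexicographically minimal. Within its $H$-orbit choose $x$ such that its support, as an element of $\{0,1\}^N$, is lexicographically minimal.

Suppose that the coefficient quiver of $x$ contains an unoriented cycle. Let $\Gamma_{\ell}$ be the part of it given by the first $\ell$ entries, and let $n$ be minimal such that $\Gamma_n$ contains a cycle.

\emph{Step 1: stabilizers.} The stabilizer of $x_{\leq \ell}$ is the unit group of the algebra $\Lambda(\ell) = \{ g \in \Lambda \mid [g,x] \in W_{\ell} \}$. Let $D(\ell)$ be the algebra of diagonal matrices which are constant on the connected components of $\Gamma_{\ell}$. We claim that $\Lambda(\ell) = D(\ell) \oplus \mathfrak{n}(\ell)$, with $\mathfrak{n}(\ell)$ strictly triangular.

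This holds for $\ell = 0$. Assume it for $\ell - 1$. The classes in $W / W_{\ell}$ lying over $x_{\leq \ell - 1}$ form an affine line, whose coordinate is the $\ell$-th entry. For $g \in \mathfrak{n}(\ell-1)$ the element $1 + g$ acts on this line as translation by $\delta_{\ell}(g)$, the $\ell$-th entry of $[g,x]$. If the $\ell$-th entry of $x$ is zero, then $\Lambda(\ell) = D(\ell - 1) \oplus \ker \delta_{\ell}$. If it is non-zero, then the linear form $\delta_{\ell}$ vanishes, since the support of $x$ is minimal. In that case $\Lambda(\ell) = D(\ell) \oplus \mathfrak{n}(\ell - 1)$. This proves the claim.

The $n$-th entry of $x$ is non-zero, and joins two vertices in the same component of $\Gamma_{n-1}$. Hence $\Lambda(n-1)^{\times}$ acts trivially on the line over $x_{\leq n-1}$. This remains true after extending the field.

\emph{Step 2: a limit.} Let $O = k[[t]]$ and $K = k((t))$. Let $z$ be the $K$-point of $W$ obtained from $x$ by replacing its $n$-th entry by $t^{-1}$. It lies over the generic point of a line through $x$, and therefore in $\mathscr{U}$.

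By Theorem~\ref{theorem.king} the image of $z$ in the moduli space extends to an $O$-point, and by Hensel's lemma this lifts to an $O$-point of the stable locus. The lift is isomorphic to $z$ over $\overline{K}$, and hence over $K$ by the Noether--Deuring theorem. Since $G(K) = G(O) H(K)$, there is $g \in H(K)$ such that $u = g z g^{-1}$ is an $O$-point of $W$ with $u(0) \in \mathscr{U}$.

For $\ell < n$ we have $z_{\leq \ell} = x_{\leq \ell}$, so $u(0)_{\leq \ell}$ lies in the closure of $H x_{\leq \ell}$. Orbits in the boundary have smaller dimension. By the choice of $x$ it follows that $u(0)_{\leq \ell} \in H x_{\leq \ell}$ for all $\ell < n$. Thus $u_{\leq n-1}$ is an $O$-point of the orbit $H x_{\leq n-1}$.

The orbit map is smooth, because the scheme-theoretic stabilizer is the unit group of an algebra. So, after multiplying $g$ by an element of $H(O)$, we may assume that $u_{\leq n-1} = x_{\leq n-1}$. Then $g$ stabilizes $x_{\leq n-1}$. By Step~1 the $n$-th entry of $u$ is $t^{-1}$, which does not lie in $O$. This is a contradiction.
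\end{proof}

A stable tree module is a normal forest: its endomorphisms are scalars, and we may take strips of dimension one, all of them equivalent. For multiples of its dimension vector we use the following.

\begin{lemma} \label{lemma.multiples}
Let $P$ be a stable tree module and $m \geq 1$. Then there is a semistable normal forest of dimension vector $m \dimv P$ which is rigid or indecomposable.
\end{lemma}

\begin{proof}
If $P$ is rigid take $P^m$. There is one strip of dimension $m$ for each basis vector of $P$, all strips are equivalent, and $\End(P^m) = \Lambda_0$.

Otherwise some elementary matrix $\xi$ represents a non-zero class in $\Ext^1(P,P)$, since the classes of the elementary matrices span this space. Take $m$ copies of $P$, and for $2 \leq \ell \leq m$ add the entry $\xi$ from copy $\ell$ to copy $\ell - 1$. The result $X$ is a semistable tree module. In the abelian category of semistable representations of its slope it has a composition series with factors $P$, in which all extensions between consecutive factors are non-split. So this is its only composition series there. Every endomorphism of $X$ therefore preserves it, and acts on all factors by the same scalar. Taking equivalent strips of dimension one, ordered copy by copy, we see that $\End(X)$ is reduced and local, and that $X$ is adapted to it.
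\end{proof}

\section{Tree modules in Harder--Narasimhan strata}

We are now ready to put the pieces together.

\begin{construction} \label{const.family}
Let $(d^1, \ldots, d^s)$ be an HN type. For each $j$ let $\mathbf{c}^j$ be a sequence of dimension vectors with sum $d^j$, where $\mathbf{c}^j = (d^j)$ unless $d^j$ is coprime. Let $\mathscr{Z}(\mathbf{c}^1, \ldots, \mathbf{c}^s)$ be the set of representations of this HN type whose $j$-th factor has a filtration of type $\mathbf{c}^j$, for all $j$. If $\mathbf{c}^j = (d^j)$ for all $j$, this is the entire stratum.

By the uniqueness of the terms of the HN filtration, this set is the intersection of the stratum with the closed set of representations having a filtration of the concatenated type $\mathbf{c}^1 \cdots \mathbf{c}^s$. So it is locally closed. It is also the $G$-saturation of an open subset of the vector space of representations preserving a fixed flag of that type. Hence it is empty or an irreducible family.
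\end{construction}

\begin{theorem} \label{theorem.main}
Let $\mathscr{Z} = \mathscr{Z}(\mathbf{c}^1, \ldots, \mathbf{c}^s)$ be non-empty, and assume that its general member is indecomposable. Then $\mathscr{Z}$ contains an indecomposable tree module. In particular Conjecture~\ref{conjecture} holds for the root $d = d^1 + \cdots + d^s$.
\end{theorem}

\begin{proof}
Choose $\mu'$ as in Observation~\ref{obs.perturb}. The intersection $\mathscr{Z}'$ of $\mathscr{Z}$ with one of the finitely many HN strata for $\mu'$ is dense in $\mathscr{Z}$. So its general member is indecomposable. In passing from $\mu$ to $\mu'$ the coprime factors are not subdivided, and they remain coprime. Therefore $\mathscr{Z}'$ is a family as in Construction~\ref{const.family} for $\mu'$. Thus we may assume that dimension vectors at most $d$ have the same slope only if they are proportional.

If $d^j$ is coprime, let $X^j$ be a stable tree module with a filtration of type $\mathbf{c}^j$. It exists by Proposition~\ref{prop.stable}.

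Otherwise write $d^j = m \gamma$ with $\gamma$ indivisible. Then $\gamma$ is coprime. By Observation~\ref{obs.multiples} and Proposition~\ref{prop.stable} there is a stable tree module of dimension vector $\gamma$. Let $X^j$ be the normal forest of dimension vector $d^j$ obtained from it by Lemma~\ref{lemma.multiples}.

All representations with HN factors $X^1, \ldots, X^s$ belong to $\mathscr{Z}$. So Theorem~\ref{theorem.gluing} applies.
\end{proof}

In the following special case the hypothesis is easy to check.

\begin{corollary} \label{corollary.chain}
Let $d^1, \ldots, d^s$ be dimension vectors of stable representations, with strictly decreasing slopes. Assume that $\Ext^1(Y^{j+1}, Y^j) \neq 0$ for $1 \leq j < s$ and general representations $Y^j$ of dimension vector $d^j$. Then $d^1 + \cdots + d^s$ is the dimension vector of an indecomposable tree module.
\end{corollary}

\begin{proof}
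A general member of the stratum has stable factors, and the extensions between consecutive factors do not split. Its endomorphisms preserve the HN filtration, and act on all factors by the same scalar. So it is indecomposable.
\end{proof}

\begin{example} \label{example.nonschur}
Let $Q$ have vertices $1, 2, 3$, with $n \geq 3$ arrows $1 \to 2$ and $n$ arrows $2 \to 3$. Then $d = (3, 4n, 3)$ is covered by Corollary~\ref{corollary.chain}, and it is neither a Schur root, nor real, nor isotropic.
\end{example}

\begin{proof}
We have $\langle d, d \rangle = 18 - 8n^2 < 0$. Since $4n > 3n$, every representation of dimension vector $d$ has the simple module $S_2$ both as a submodule and as a quotient. So it has a non-scalar endomorphism, and $d$ is not a Schur root.

Let $\theta(c) = c_1 - c_3$. Let $A$ and $B$ be general of dimension vectors $(2, 2n, 1)$ and $(1, 2n, 2)$. Their slopes are $1/(2n+3)$ and $-1/(2n+3)$.

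The representation $A$ is generated at vertex $1$, and any subrepresentation with $c_1 = 1$ has $c_3 = 1$. So proper subrepresentations have $\theta \leq 0$, and $A$ is stable. A proper subrepresentation of $B$ with $c_1 = 1$ has $c_3 = 2$ and $c_2 < 2n$. A non-zero one with $c_1 = 0$ has $c_2 \leq n c_3$, and hence slope at most $-1/(n+1)$. So $B$ is stable.

Finally $S_2^n$ is a quotient of $B$ and a submodule of $A$. Hence
\[ \dim \Ext^1(B,A) = \dim \Hom(B,A) - \langle \dimv B, \dimv A \rangle \geq n^2 - 4 > 0. \qedhere \]
\end{proof}

\begin{remark} \label{remark.limits}
Proposition~\ref{prop.reduction} also applies to the representations preserving an arbitrary flag. However, in the proof of Theorem~\ref{theorem.gluing} we used that all endomorphisms of the resulting forest preserve the flag. For an arbitrary flag this may hold for the general member of the family and fail for the forest. The forest can then be indecomposable as a filtered representation, and still decompose as a representation. This is why we restrict to HN filtrations. We do not know how to treat a root for which no family as in Construction~\ref{const.family} has indecomposable general member, apart from the reduction in the next section.
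\end{remark}

\section{Semistable indecomposables}

In this section we consider indecomposables which are semistable, but are not assumed to be general in any sense. We recall the standard description of an extension closure by its Ext-quiver, which goes back to Ringel's simplification \cite{R_species}; compare also \cite{W_rec}.

\begin{construction} \label{const.ext}
Let $\mathscr{S} = (S_1, \ldots, S_r)$ be pairwise non-isomorphic stable representations of one slope, with chosen bases. For all $i$ and $j$ choose elementary matrices whose classes form a basis of $\Ext^1(S_i, S_j)$. Let $Q_{\mathscr{S}}$ be the quiver with these matrices $\xi$ as arrows $i \to j$. It may have loops and oriented cycles.

For a nilpotent representation $M$ of $Q_{\mathscr{S}}$, let $\Phi_{\mathscr{S}}(M)$ be obtained from $\bigoplus_i S_i \otimes M_i$ by adding $\sum_{\xi} \xi \otimes M_{\xi}$ to the structure maps. The functor $\Phi_{\mathscr{S}}$ is exact, and is bijective on $\Hom$ and $\Ext^1$ between simple objects. Both categories are hereditary. So, by induction on length, it is an equivalence onto the category of representations filtered by the $S_i$.

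If $M$ and all $S_i$ are tree modules for the chosen bases, then $\Phi_{\mathscr{S}}(M)$ is a tree module. Indeed its coefficient quiver arises from that of $M$ by replacing each vertex by a tree. Note that tree modules are always nilpotent.
\end{construction}

\begin{theorem} \label{theorem.reduction}
Let $d$ be the dimension vector of a semistable indecomposable representation, and assume that $\mu$ is not constant on the simple modules in the support of $d$. Then there are stable tree modules $\mathscr{T}$ of slope $\mu(d)$, and an indecomposable representation of $Q_{\mathscr{T}}$ of some dimension vector $m$ with $|m| < |d|$, such that $\Phi_{\mathscr{T}}$ sends indecomposable tree modules of dimension vector $m$ to indecomposable tree modules of dimension vector $d$.
\end{theorem}

We first extend Proposition~\ref{prop.stable} to dimension vectors which are not coprime.

\begin{lemma} \label{lemma.polystable}
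If $c$ is the dimension vector of a semistable representation, then it is the dimension vector of a direct sum of stable tree modules of slope $\mu(c)$.
\end{lemma}

\begin{proof}
If some semistable representation of dimension vector $c$ is not stable, apply induction on $|c|$ to its stable factors.

So assume that all of them are stable, and choose $\mu'$ for $c$ as in Observation~\ref{obs.perturb}. Write $c = \ell \gamma$ with $\gamma$ indivisible. By Observation~\ref{obs.multiples} and Proposition~\ref{prop.stable} there is a $\mu'$-stable tree module $P$ of dimension vector $\gamma$. Then $P^{\ell}$ is $\mu$-semistable, and hence $\mu$-stable. So $\ell = 1$, and $P$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.reduction}]
Write the given indecomposable as $\Phi_{\mathscr{S}}(M)$, where $\mathscr{S} = (S_1, \ldots, S_r)$ lists its stable factors. Consider the tuples $\mathscr{S}'$ of pairwise non-isomorphic stable representations with the same dimension vectors, for which the chosen elementary matrices still give bases of the extension spaces. They form a dense open subset of the product of the representation spaces. All $\Phi_{\mathscr{S}'}(M)$ are indecomposable. Let $\mathscr{Z}$ be the closure of the union of their orbits in the semistable locus. It is an irreducible family whose general member is indecomposable.

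The representation $\Phi_{\mathscr{S}'}(M)$ degenerates to $\bigoplus_i S_i' \otimes M_i$. By density, $\mathscr{Z}$ therefore contains $\bigoplus_i Y_i \otimes M_i$ for all semistable $Y_i$ with $\dimv Y_i = \dimv S_i$. By Lemma~\ref{lemma.polystable} we may take the $Y_i$ to be direct sums of stable tree modules. Let $\mathscr{T}$ list these tree modules up to isomorphism.

Among the members of $\mathscr{Z}$ filtered by $\mathscr{T}$ choose $X$ with $\dim \End(X)$ minimal. If $X$ were decomposable, Theorem~\ref{theorem.extension} would give a non-split extension of two complementary summands lying in $\mathscr{Z}$. Its middle term would be filtered by $\mathscr{T}$ and degenerate properly to $X$, contradicting minimality. So $X \iso \Phi_{\mathscr{T}}(M')$ with $M'$ indecomposable.

Let $m = \dimv M'$. If $|m| = |d|$, then all stable factors of $X$ are simple modules, so $\mu$ is constant on the simple modules in the support of $d$. Hence $|m| < |d|$. The remaining claim is contained in Construction~\ref{const.ext}.
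\end{proof}

\begin{thebibliography}{99}

\bibitem{Belitskii} G.~Belitski\u{\i}, \emph{Normal forms in matrix spaces}, Integral Equations Operator Theory \textbf{38} (2000).

\bibitem{Kac} V.~G.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980); \emph{II}, J.~Algebra \textbf{78} (1982).

\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem{KW} R.~Kinser and T.~Weist, \emph{Tree normal forms for quiver representations}, arXiv:1810.04977.

\bibitem{Langton} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem{Reineke_HN} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003).

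\bibitem{Reineke_survey} M.~Reineke, \emph{Moduli of representations of quivers}, in: Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008.

\bibitem{Ribet} K.~A.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\mathbb{Q}(\mu_p)$}, Invent. Math. \textbf{34} (1976).

\bibitem{R_species} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J.~Algebra \textbf{41} (1976).

\bibitem{R_exc} C.~M.~Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. \textbf{275/276} (1998).

\bibitem{R_problems} C.~M.~Ringel, \emph{Combinatorial representation theory: history and future}, in: Representations of algebras, Vol.~I, Beijing Normal Univ. Press, 2002.

\bibitem{Sergeichuk} V.~V.~Sergeichuk, \emph{Canonical matrices for linear matrix problems}, Linear Algebra Appl. \textbf{317} (2000).

\bibitem{W_tree} T.~Weist, \emph{Tree modules}, arXiv:1011.1203.

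\bibitem{W_rec} T.~Weist, \emph{On the recursive construction of indecomposable quiver representations}, arXiv:1310.2757.

\bibitem{Wiedemann} M.~Wiedemann, \emph{Quiver representations of maximal rank type and an application to representations of a quiver with three vertices}, arXiv:0802.2803.

\bibitem{XZ} Y.~Xu and Y.~Zhang, \emph{Indecomposability and the number of links}, Sci. China Ser.~A \textbf{44} (2001).

\end{thebibliography}

\end{document}
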